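\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}

\begin{document}

\title{Quasi-Nambu-Goldstone Modes from the Many-Body Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that zero-point fluctuations govern the slow dynamics of a nematic
spin-2 Bose gas. For the gas on a lattice with a large number $n$ of atoms per
site, the exact evolution on lengths and times of order $\sqrt n$ converges to a
nonlinear wave equation on the enlarged vacuum manifold, with the Bogoliubov
zero-point energy as its potential. The convergence is uniform in the volume,
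and holds in every dimension and throughout the nematic phase. It follows that
an exact ground state released from a weak field oscillates, with a
small-amplitude frequency equal to the mass of the quasi-Nambu-Goldstone modes.
We also construct static arrays of $\mathbb Z_2$ vortices that are held together
by quantum fluctuations and persist under the many-body evolution on this time
scale.
\end{abstract}

\maketitle

\emph{Introduction.}---
When a continuous symmetry is broken, the classical vacua may form a family
larger than the symmetry requires. The extra flat directions carry
quasi-Nambu-Goldstone (NG) modes, whose mass comes entirely from quantum
fluctuations. This mechanism goes back to Weinberg \cite{weinberg} and to Georgi
and Pais \cite{georgi}. For the nematic spin-2 condensate, Song, Semenoff, and
Zhou \cite{ssz} and Turner \emph{et al.} \cite{turner} found that the zero-point
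energy selects a uniaxial or a biaxial state. Uchino, Kobayashi, Nitta, and Ueda
\cite{uknu} then identified the enlarged vacuum manifold
$\tilde M\cong[\text{U(1)}\times\text{S}^4]/\mathbb Z_2$ and counted its
quasi-NG modes. Adding the zero-point energy to the Gross-Pitaevskii equation in
a local density approximation, they found numerically that it stabilizes a
$\mathbb Z_2$ vortex.

The mass has been calculated in several ways. Song and Zhou \cite{sz} obtained
the frequency of small uniform oscillations in an optical lattice from a
collective Hamiltonian. Phuc, Kawaguchi, and Ueda \cite{pku} obtained the
uniaxial gap from second-order Beliaev diagrams. For magnets, Rau, McClarty, and
Moessner \cite{rau} related the leading spin-wave gap to the curvature of the
zero-point energy, and this relation has been extended to finite temperature
\cite{lin}. These works truncate a formal expansion or assume that the
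fluctuations follow the order parameter adiabatically. The assumption is not
obvious: the fluctuations are gapless, and the force that they exert changes at
leading order if they are excited. Rigorous adiabatic theorems with a zero-point
potential are available for a fixed number of degrees of freedom \cite{wt}.
Rigorous results for dense Bose gases in large volumes \cite{pps,fk} lead to a
mean-field equation for the condensate, which has no such potential.

In this Letter, we derive the fluctuation-driven dynamics from the many-body
Schr\"odinger equation, with assumptions on the initial state but none on the
later quantum state. The result covers motion of finite amplitude and nonuniform
textures, and allows the thermodynamic limit to be taken first. To our
knowledge, it is the first proof of quantum mass acquisition and of
fluctuation-supported vortices in this system. The key step is to show that,
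after averaging over time, the local fluctuations are at least those of the
Bogoliubov vacuum in every direction. The error in the force is then bounded by
the excess energy itself, rather than by its square root, and energy
conservation closes the argument. The resulting modes are listed in
Table~\ref{table}.

\begin{table}[h]
\caption{Selected angle $\eta_*$, the couplings
$\{g_0,g_1,g_2\}=\{k_1^2,k_1^2,k_2^2\}$ that enter the mass \eqref{mass}, and the
numbers of modes, with the phonon counted as an NG mode. The numbers agree with
Ref.~\cite{uknu}.}
\label{table}
\begin{tabular}{l|c|c|c|c|c}
\hline
Phase & $\eta_*$ & $k_1^2$ & $k_2^2$ & $N_{\rm NG}$ & $N_{\text{quasi-NG}}$\\
\hline
Uniaxial ($c_1>0$) & $0$ mod $\pi/3$ & $|c_2|+3c_1$ & $|c_2|$ & 3 & 2\\
Biaxial ($c_1<0$) & $\pi/6$ mod $\pi/3$ & $|c_2|+c_1$ & $|c_2|+4c_1$ & 4 & 1\\
\hline
\end{tabular}
\end{table}

\emph{Vacuum manifold and zero-point energy.}---
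We set $\hbar=1$ and regularize the contact interaction on the lattice
$\Lambda=(\mathbb Z/L\mathbb Z)^d$, $d\ge1$. Let $a_x$ be the five annihilation
operators at site $x$, in a basis where time reversal is complex conjugation.
The spin matrices are then $i\lambda_1,i\lambda_2,i\lambda_3$, with $\lambda_j$
real and antisymmetric. The Hamiltonian is
\begin{equation}
H=J\sum_{x,\mu}(a_{x+\mu}-a_x)^\dagger(a_{x+\mu}-a_x)
+\frac1{2n}\sum_x :\!c_0N_x^2+c_1\mathbf F_x^2+c_2|a_x\cdot a_x|^2\!:\ ,
\end{equation}
up to a chemical potential and a constant that are fixed below. Here $N_x$ and
$\mathbf F_x$ are the number and spin operators, and the $c_i$ are the couplings
of Ref.~\cite{uknu} multiplied by the density. We fix $J>0$ and any point of the
nematic region,
\[
c_2<0,\qquad c_2<4c_1,\qquad g_4\equiv c_0+c_2>0,
\]
and let the real parameter $n$ tend to infinity.

On $\mathfrak{so}(5)$ we use $\alpha\cdot\beta=\frac12\tr\alpha^T\beta$ and
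$y\wedge w=yw^T-wy^T$, so that $(y\wedge w)\cdot\alpha=y\cdot\alpha w$. For
$\alpha\in\mathfrak{so}(5)$ and real symmetric $S$, define
\[
z_x=\frac{a_x}{\sqrt n},\quad Q_x(S)=z_x^\dagger Sz_x,\quad
\nu_x=\frac{N_x-n}{\sqrt n},\quad
\alpha\cdot P_x=\frac{ia_x^\dagger\alpha a_x}{\sqrt n},\quad
D_{x\mu}=a_{x+\mu}-a_x .
\]
Let $Y_x$ list the Hermitian components of $\nu_x$, $P_x$, and $D_{x\mu}$. The
SO(5) Casimir operator is $nP\cdot P=N(N+3)-(a\cdot a)^\dagger(a\cdot a)$.
We can therefore choose the chemical potential and the constant so that
\begin{equation}
H=\sum_xh(Y_x),\qquad
h(Y)=J\sum_\mu|D_\mu|^2+\frac{g_4}2\nu^2+\frac12P\cdot GP,\qquad
GP=|c_2|P+c_1\sum_j(\lambda_j\cdot P)\lambda_j .
\label{H}
\end{equation}
Quadratic forms in $Y$ are always symmetrically ordered. An on-site SO(5)
multiplet with Casimir $l(l+3)$ contains no spin above $2l$, so
$\mathbf F^2\le4nP\cdot P$. Thus, as operators,
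\begin{equation}
P\cdot GP\ge\gamma\,P\cdot P,\qquad\gamma=\min(|c_2|,|c_2|+4c_1)>0,
\label{coercive}
\end{equation}
even where the matrix $G$ is not positive.

The enlarged vacuum manifold consists of the spinors $\zeta=e^{i\theta}w$ with
$w\in\text{S}^4$. Every $w$ is a spin rotation of $e_1\cos\eta+e_2\sin\eta$,
where $e_1=|0\rangle$ and $e_2=(|2\rangle+|{-2}\rangle)/\sqrt2$. Put
$V_w=\{y\wedge w:y\perp w\}$, and define $g(w)$ on $w^\perp$ by
$y\cdot g(w)y=(y\wedge w)\cdot G(y\wedge w)$. Its eigenvalues, all at least
$\gamma$, are
\[
g_j=|c_2|+4c_1\sin^2(\eta+2\pi j/3)\quad(j=0,1,2),\qquad g_3=|c_2| .
\]

Bogoliubov theory at $\zeta$ substitutes $a=e^{i\theta}(\sqrt n\,w+b)$ and keeps
the part of $Y$ linear in $b$, namely $\nu=2w\cdot\re b$,
$P=2\im b\wedge w$, and $D_{x\mu}=e^{i\theta}(b_{x+\mu}-b_x)$. This gives five
branches $\sqrt{\epsilon_k(\epsilon_k+2g_j)}$, with
$\epsilon_k=2J\sum_\mu(1-\cos k_\mu)$. Let $\Gamma_\zeta$ be the symmetrized
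covariance of $Y$ in the vacuum of the infinite lattice. It is finite even for
$d=1$, because the infrared-divergent components of $b$ enter $Y$ only through
differences. We evaluate a quadratic form on a covariance matrix by contraction.
The zero-point energy per site is then the smooth function
\begin{equation}
v(w)\equiv h(\Gamma_\zeta)=\tr\varphi(g(w))+\varphi(g_4),\qquad
\varphi(g)=\frac12\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}
\sqrt{\epsilon_k(\epsilon_k+2g)} .
\end{equation}

We also need the torque $B_\alpha(P)=\alpha\cdot[GP,P]$. In the vacuum,
$P=y\wedge w$ with $\langle yy^T\rangle=2\varphi'(g(w))$. Rotating both $y$ and
$w$ by $e^{r\alpha}$ changes $y\cdot g(w)y$ at the rate $-2B_\alpha(P)$. Hence
\begin{equation}
B_\alpha(\Gamma_\zeta)=-\nabla v(w)\cdot\alpha w ,
\label{HF}
\end{equation}
where $\nabla v$ is the gradient on the sphere.

\emph{Equation of motion of the soft modes.}---
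Introduce the slow variables $\tau=t/\sqrt n$ and $X=x/\sqrt n$. A dot denotes
$\partial_\tau$, while $\partial_\mu$ and $\Delta$ act on $X$; repeated $\mu$ are
summed. We claim that the order parameter $u\in\text{S}^4$ and the SO(5) charge
density $p\in V_u$ obey
\begin{equation}
\dot u=\Omega u,\qquad\dot p=[\Omega,p]+f\wedge u,\qquad\text{where}\quad
\Omega=Gp,\quad f=2J(\Delta u+|\partial u|^2u)-\nabla v(u).
\label{eom}
\end{equation}
These equations conserve the spatial mean $e$ of
$\frac12p\cdot Gp+J|\partial u|^2+v(u)$. They describe the spin sector, with the
superfluid at rest.

Let $(u,p)$ be a smooth solution on $[0,T]\times\T$, where
$\T=(\mathbb R/\ell\mathbb Z)^d$. Take $n\to\infty$ with $\ell\sqrt n$ an integer
and $L$ any multiple of it. For a uniform solution we drop $X$ and require only
$L\to\infty$. We write $\av$ for the average over $x\in\Lambda$, with classical
fields evaluated at $(\tau,x/\sqrt n)$.

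\medskip\noindent\textbf{Theorem.}
\emph{Suppose that the many-body states at $\tau=0$ satisfy}
\begin{equation}
\limsup\frac{\langle H\rangle}{|\Lambda|}\le e,\qquad
\av\langle Q_x(1-uu^T)\rangle\to0,\qquad
\av\langle\Omega\cdot(P_x-p)\rangle\to0 .
\label{prepared}
\end{equation}
\emph{Then the states evolved by $e^{-i\sqrt n\,\tau H}$ satisfy, uniformly for
$\tau\in[0,T]$ and for every smooth $\alpha(\tau,X)$,}
\begin{equation}
\av\langle Q_x(1-uu^T)\rangle\to0,\qquad
\av\langle\alpha\cdot(P_x-p)\rangle\to0 .
\label{result}
\end{equation}

The first limit says that all but a vanishing fraction of the atoms occupy the
local spinor $u(\tau,X)$. Since $L$ may grow arbitrarily fast with $n$, the
convergence is uniform in the volume.

States obeying \eqref{prepared} exist for all smooth data $p=y\wedge u$ with
$y\perp u$. To see this, put $a_x=\sqrt n\,u+iy/2+b_x$ and divide $\Lambda$ into
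cubes of side $l$, with a vanishing fraction of incomplete cubes. Independently
in each cube, give $b$ the restriction of the Bogoliubov vacuum at one value of
$u$ in that cube, with $\epsilon_k$ replaced by $\epsilon_k+\kappa$. For fixed
$\kappa>0$, each moment of $b$ is bounded uniformly in $n$ and $L$. The last two
conditions in \eqref{prepared} follow, and the energy per site is
$e+o_{\kappa\to0}(1)+O_\kappa(1/l)+o_{n\to\infty}(1)$. It suffices to let
$\kappa\to0$ and $l\to\infty$ along a diagonal sequence. We show later that
\eqref{prepared} also holds for exact ground states.

\emph{Local structure of the fluctuations.}---
We first show that any evolution of bounded energy density carries at least the
vacuum fluctuations. The quantities in \eqref{prepared} and \eqref{result}
commute with the total particle number. By truncation we may thus assume that
this number is bounded for each $n$, which removes all questions of domains.
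Limits are taken along an arbitrary free ultrafilter. The bracket
$\dl\cdot\dr$ denotes the expectation averaged over $x\in\Lambda$ and
$\tau\in[0,T]$.

\medskip\noindent\textbf{Lemma.}
\emph{Let $\langle H\rangle/|\Lambda|$ be bounded. Then there exist}
\begin{itemize}
\item \emph{a probability law for
$s=(\tau,X,\zeta)\in[0,T]\times\T\times\tilde M$, uniform in $(\tau,X)$, with
expectation $\E$;}
\item \emph{a square-integrable function $\bar Y(s)$ whose $P$ component
$\bar P$ lies in $V_w$;}
\item \emph{a positive semidefinite matrix-valued measure $R(d\tau,dX)$ with
$h(R)\ge c\tr R$, where $c>0$ depends only on the couplings.}
\end{itemize}
\emph{For continuous $F(\tau,X)$, polynomials $\pi$ of degree at most two in
$z,z^\dagger$, and quadratic forms $B$, they satisfy}
\begin{gather}
\lim\dl F\pi(z_x)\dr=\E[F\pi(\zeta)],\qquad
\lim\dl FY_x\pi(z_x)\dr=\E[F\bar Y\pi(\zeta)],\label{lin}\\
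\lim\dl FB(Y_x)\dr=\E\big[F\{B(\bar Y)+B(\Gamma_\zeta)\}\big]+\int F\,B(dR).
\label{quad}
\end{gather}

We prove this in four steps.

(i) \emph{The limiting Hilbert space.}
Purify the state, and let $\Psi_n(\tau,x)$ be the vector at time $\sqrt n\,\tau$,
translated so that $x$ lies at the origin. Regard $\Psi_n$ as a unit vector in
the $L^2$ space over $[0,T]\times\Lambda$ with normalized measure. From now on
the label $a$ in $Y_a$ includes a site of $\mathbb Z^d$, and $z=z_0$. Energy
conservation and \eqref{coercive} bound $\|Y_a\Psi_n\|$ uniformly in $a$ and $n$.

Bounded sequences of vectors, modulo those whose norm tends to zero, form a
Hilbert space (the ultraproduct). We write $[\phi_n]$ for a class and put
$\Psi=[\Psi_n]$. Call a bounded sequence \emph{tame} if $\|Y_a\phi_n\|$ is
bounded for each $a$. Let $\Pi$ project onto the closure $\mathcal K$ of the
tame classes, and set
\[
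\Phi_a=\Pi[Y_a\Psi_n],\qquad\Xi_a=(1-\Pi)[Y_a\Psi_n].
\]
The vectors $\Xi_a$ account for energy stored in rare large fluctuations.

Since $z_x-z$ is $n^{-1/2}$ times a sum of $D$'s, the canonical commutation
relations give
\begin{equation}
i[Y_a,Y_b]=\sigma_{ab}(z)+O(n^{-1/2}),\qquad[Y_a,z]=O(n^{-1/2}).
\end{equation}
Here $O(n^{-1/2})$ is $n^{-1/2}$ times a combination, with bounded coefficients,
of $1$, $z$, $z^\dagger$, and finitely many $Y$'s. The matrix $\sigma$ is affine
in $z,z^\dagger$, has finite range, and vanishes between two $P$'s. At
$z=\zeta$ it is the commutator matrix of Bogoliubov theory. For real, finitely
supported $\xi$, let $U(\xi)=\exp(i\sum_a\xi_aY_a)$. Conjugation by $U(r\xi)$
solves a finite linear system of differential equations in $r$, so
\begin{equation}
U(\xi)^\dagger Y_aU(\xi)=Y_a+(\sigma(z)\xi)_a+O(n^{-1/2}).
\label{conj}
\end{equation}
Thus $U(r\xi)$ preserves tameness and is a strongly continuous unitary group on
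$\mathcal K$. Testing Duhamel's formula against tame vectors gives
\begin{equation}
U(r\xi)\Psi-\Psi=i\int_0^rU(r'\xi)\sum_a\xi_a\Phi_a\,dr' .
\label{duhamel}
\end{equation}

Next put $\tilde z=\chi(N_0/n)z$, where $\chi$ is smooth, compactly supported,
and equal to one near $1$. On tame sequences $\|(N_0/n-1)\phi_n\|\to0$, so
$[\pi(z)\phi_n]=[\pi(\tilde z)\phi_n]$ when $\pi$ has degree at most two. The
components of $\tilde z$ are uniformly bounded. Their commutators with one
another, with their adjoints, and with each $Y_a$ tend to zero in norm. They
therefore define commuting normal operators $\zeta$, which commute with $\Pi$
and with every $U(\xi)$. Continuous functions of $(\tau,X)$ do likewise.

Since $z^\dagger z-1=\nu/\sqrt n$ and
$iz^\dagger\alpha z=\alpha\cdot P/\sqrt n$, the joint spectrum of $\zeta$ on
$\mathcal K$ lies in $\tilde M$. We take the law of $s$ to be the joint spectral
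measure in $\Psi$. By \eqref{duhamel}, a function of $s$ that annihilates $\Psi$
annihilates every $\Phi_a$. Hence there are densities such that
\[
\langle\Psi,F\Phi_a\rangle=\E[F\bar Y_a],\qquad
\langle\Phi_a,F\Phi_b\rangle=\E[F(\bar Y_a\bar Y_b+C_{ab})]
\]
for bounded $F(s)$. Here $\bar Y$ is real, and the Gram inequality makes $C(s)$
Hermitian and positive semidefinite for almost every $s$. This proves
\eqref{lin}.

The exact identity $P_{ij}z_k+P_{jk}z_i+P_{ki}z_j=0$, tested against tame
vectors, gives the same relation between $\zeta$ and the corresponding
$\Phi$'s. This relation characterizes $V_w$. Thus $\bar P\in V_w$, and the $P$
block of $C$ at the origin is supported in $V_w$.

(ii) \emph{Commutators and stationarity.}
Let $F$ be a polynomial in $\tilde z,\tilde z^\dagger$ with coefficients smooth
in $(\tau,X)$, and write $U=U(\xi)$. Equation \eqref{conj} gives
\[
\langle\Phi_a,FU\Psi\rangle=\langle\Psi,FU\Phi_a\rangle
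+\langle\Psi,F(\sigma\xi)_aU\Psi\rangle .
\]
Differentiating at $\xi=0$ with \eqref{duhamel}, we obtain
$\im C=-\sigma(\zeta)/2$.

The operator $FU$ is bounded, and the time average extends over a physical time
$\sqrt n\,T$. The Schr\"odinger equation therefore implies
$\langle\Psi_n,[H,FU]\Psi_n\rangle=O(n^{-1/2})$. Write
$H=\frac12\sum\mathsf h_{ab}Y_aY_b$, so that
\[
[H,FU]=\tfrac12\sum\mathsf h_{ab}\big(Y_a[Y_b,FU]+[Y_b,FU]Y_a\big).
\]
The sum is finite. Let $Y_a$ act on the adjacent $\Psi_n$, and apply
\eqref{conj} to the commutator acting on the other $\Psi_n$. With
$A=\mathsf h\sigma(\zeta)$, the limit is
\[
\sum_a\langle\Phi_a,F(A\xi)_aU\Psi\rangle
+\sum_a\langle\Psi,F(A\xi)_aU\Phi_a\rangle=0 .
\]
Replace $\xi$ by $r\xi$. The terms of order $r$ give $\bar Y\cdot A\xi=0$, and
those of order $r^2$ then give $\re C(\xi,A\xi)=0$. These identities hold for
almost every $s$ and all $\xi$, since countably many $\xi$ suffice. Also
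$\sigma A=\sigma\mathsf h\sigma$ is symmetric. By polarization, $-iA$ is
symmetric with respect to the Hermitian form $C$.

(iii) \emph{Comparison with the vacuum.}
We now use the argument behind the fluctuation-dissipation inequality
\cite{fhr}. Since $\E C_{aa}$ is uniformly bounded,
$\sum_a2^{-|a|}C_{aa}(s)$ is finite for almost every $s$, where $|a|$ is the
distance of the site from the origin. Fix such an $s$ and a real $\xi$. The
matrix $A$ has finite range and bounded entries, so the positive definite
sequence $C(\xi,(-iA)^j\xi)$ grows at most exponentially. By Hamburger's
theorem, it is the moment sequence of a compactly supported positive measure
$\Sigma(d\omega)$. Its odd moments involve only $\im C=-\sigma/2$.

The matrix $A$ generates the Bogoliubov dynamics at $\zeta$. The same
construction in the Bogoliubov vacuum gives a measure $\Sigma_0$ that is carried
by $\omega>0$ and has the same odd moments. Consequently
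\[
\Sigma(d\omega)-\Sigma(-d\omega)=\Sigma_0(d\omega)-\Sigma_0(-d\omega),
\]
and $\Sigma\ge\Sigma_0$. Comparing total masses, we find the matrix inequality
\begin{equation}
\re C(s)\ge\Gamma_\zeta .
\label{key}
\end{equation}

(iv) \emph{The excess.}
For $a,b$ at the origin, define
\[
\int F\,dR_{ab}=\E[F(\re C-\Gamma_\zeta)_{ab}]+\re\langle\Xi_a,F\Xi_b\rangle .
\]
Then \eqref{quad} holds, and both terms are positive semidefinite. It remains to
prove $h(R)\ge c\tr R$, for which only the $P$ block needs an argument. In the
first term this block is supported in $V_w$, where $G\ge\gamma$.

For the second term, let $P_I$ be the ten components of $P_0$ and put
$\Psi_n^\varepsilon=\prod_I(\varepsilon^{-1}\int_0^\varepsilon
e^{irP_I}dr)\Psi_n$. By \eqref{conj}, the factors commute with one another and
with each $P_I$ in the limit $n\to\infty$. Multiplication by $P_I$ turns the
$I$th factor into $(e^{i\varepsilon P_I}-1)/i\varepsilon$. Hence \eqref{duhamel}
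gives $[P_I\Psi_n^\varepsilon]\to\Phi_I$ as $\varepsilon\to0$. Applying
\eqref{coercive} to $F(\Psi_n-\Psi_n^\varepsilon)$ now yields
\[
\sum_{I,I'}G_{II'}\langle F\Xi_I,F\Xi_{I'}\rangle\ge\gamma\sum_I\|F\Xi_I\|^2 .
\]
This completes the proof of the Lemma.

\emph{Relative energy.}---
We next prove the Theorem. We follow the relative energy method \cite{dafermos},
in the form used for measure-valued solutions \cite{bds}. Weak limits and energy
conservation were used in a related way for classical constrained motion by
Bornemann \cite{bornemann}.

Let $\nabla^\pm_\mu$ be the forward and backward lattice differences, let $T_I$
be an orthonormal basis of $\mathfrak{so}(5)$, and let $\re$ denote the Hermitian
part of an operator. The commutation relations give the exact identities
\begin{align*}
\partial_\tau(\alpha\cdot P_x)&=B_\alpha(P_x)
+2J\sqrt n\,\nabla^-_\mu\re[(\alpha z_x)^\dagger D_{x\mu}],\\
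\partial_\tau Q_x(S)&=\re\sum_I(GP_x)_IQ_x([S,T_I])
+2J\nabla^-_\mu\re[iz_x^\dagger SD_{x\mu}],\\
\sqrt n\,\nabla^+_\mu Q_x(S)&=2\re[z_x^\dagger SD_{x\mu}]
+n^{-1/2}D_{x\mu}^\dagger SD_{x\mu}\qquad(\text{no sum}).
\end{align*}
Test them with smooth $\alpha(\tau,X)$ and $S(\tau,X)$, and sum by parts. Every
term is bounded by the energy, so $\av\langle\alpha\cdot P_x\rangle$ and
$\av\langle Q_x(S)\rangle$ are Lipschitz in $\tau$, uniformly in $n$.

The energy bound also lets us write $R=R_\tau(dX)\,d\tau/T$. Let $\E_\tau$ be
the expectation conditional on $\tau$, and put
$q_\mu=\re(e^{-i\theta}\bar D_\mu)$. The pair $(w,q)$ is defined up to a common
sign. The Lemma and \eqref{HF} give, for almost every $\tau$,
\begin{gather}
\frac{d}{d\tau}\E_\tau[\alpha\cdot\bar P]
=\E_\tau\big[\dot\alpha\cdot\bar P+B_\alpha(\bar P)-\nabla v(w)\cdot\alpha w
-2Jq_\mu\cdot(\partial_\mu\alpha)w\big]+\int B_\alpha(dR_\tau),\label{a}\\
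\frac{d}{d\tau}\E_\tau[w\cdot Sw]
=\E_\tau\big[w\cdot\dot Sw+2w\cdot S(G\bar P)w\big],\label{b}\\
\E_\tau\big[2q_\mu\cdot Sw+w\cdot(\partial_\mu S)w\big]=0,\label{c}\\
\E_\tau\big[\tfrac12\bar P\cdot G\bar P+J|q|^2+v(w)\big]+\int h(dR_\tau)\le e .
\label{d}
\end{gather}
Choose the sign so that $u\cdot w\ge0$, and define the errors
\[
\delta=w-u,\qquad r=\bar P-p,\qquad\beta_\mu=q_\mu-\partial_\mu u,\qquad
\mathcal D=\E_\tau[|\delta|^2+|r|^2+|\beta|^2]+\int\tr dR_\tau .
\]
Note that $u\cdot\delta=-|\delta|^2/2$ and $1-(u\cdot w)^2\ge|\delta|^2/2$. For
smooth $y_\mu\perp u$, Eq.~\eqref{c} with $S=(y_\mu u^T+uy_\mu^T)/2$ gives
\begin{equation}
\E_\tau[\beta_\mu\cdot y_\mu+\delta\cdot\partial_\mu y_\mu]
=O\big(\E_\tau[|\delta|^2+|\delta||\beta|]\big).
\label{ibp}
\end{equation}

The relative energy is
\begin{equation}
\mathcal E(\tau)=\E_\tau\big[-\Omega\cdot r+(f\cdot w)(u\cdot w)
+K\{1-(u\cdot w)^2\}\big],
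\end{equation}
with a constant $K$. It is the uniform limit of the Lipschitz averages
considered above. Since $f\perp u$, Eq.~\eqref{prepared} and the Cauchy-Schwarz
inequality give $\mathcal E(0)=0$. We show that, for large $K$,
\begin{equation}
\mathcal E\ge c'\mathcal D\quad\text{with }c'>0,\qquad
\dot{\mathcal E}=O(\mathcal D).
\label{gronwall}
\end{equation}

For the first bound, expand \eqref{d} about $(u,p,\partial u)$, whose energy is
$e$, and use \eqref{ibp} with $y_\mu=\partial_\mu u$. This gives
\[
\E_\tau\big[\Omega\cdot r-f\cdot\delta+\tfrac12r\cdot Gr+J|\beta|^2\big]
+\int h(dR_\tau)\le O\big(\E_\tau[|\delta|^2+|\delta||\beta|]\big).
\]
Because $\bar P\in V_w$ and $p$ lies within $O(|\delta|)$ of $V_w$, we have
$r\cdot Gr\ge\gamma|r|^2/2-O(|\delta|^2)$. Moreover
$(f\cdot w)(u\cdot w)=f\cdot\delta+O(|\delta|^2)$. The first bound follows when
$K$ is large enough to absorb the terms in $|\delta|^2$.

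For the second bound, write $\simeq$ for equality up to
$O(|\delta|^2+|r|^2+|\beta|^2)$. Equation \eqref{b} says that quadratic forms in
$w$ are differentiated as if $\dot w=(\Omega+Gr)w$. Under this rule the
derivative of $u\cdot w$ is $u\cdot(Gr)\delta\simeq0$, which disposes of the
term in $K$. Since $(\dot f-\Omega f)\cdot u=0$, the derivative of
$(f\cdot w)(u\cdot w)$ is
$\simeq(\dot f-\Omega f)\cdot\delta+(f\wedge u)\cdot Gr$. In \eqref{a} with
$\alpha=\Omega$, the integral over $R_\tau$ is $O(\mathcal D)$ because
$R_\tau\ge0$; this is where \eqref{key} is essential. For the other terms we use
\[
\dot\Omega\cdot r=([\Omega,p]+f\wedge u)\cdot Gr,\qquad
B_\Omega(\bar P)\simeq-[\Omega,p]\cdot Gr,\qquad
\Omega\cdot\dot p=f\cdot\Omega u .
\]
All terms linear in $r$ cancel, and there remains
\[
\dot{\mathcal E}=\E_\tau\big[2Jq_\mu\cdot(\partial_\mu\Omega)w
+\nabla v(w)\cdot\Omega w+f\cdot\Omega u+(\dot f-\Omega f)\cdot\delta\big]
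+O(\mathcal D).
\]
Insert the definition of $f$. The terms containing $v$ form the remainder of the
first-order Taylor expansion of $w\mapsto\nabla v(w)\cdot\Omega w$ about $u$, so
they are $\simeq0$. Among the terms containing $J$, those of order zero,
$2J[\partial_\mu u\cdot(\partial_\mu\Omega)u+\Delta u\cdot\Omega u]$, form a
divergence. Those of first order equal
$2J[\beta_\mu\cdot y_\mu+\delta\cdot\partial_\mu y_\mu]$ with
$y_\mu=(\partial_\mu\Omega)u$, and are controlled by \eqref{ibp}. This proves
\eqref{gronwall}.

Gronwall's inequality now gives $\mathcal D=0$ almost everywhere. The averages
in \eqref{result} are uniformly Lipschitz, so they tend to zero uniformly along
the ultrafilter. Since the ultrafilter was arbitrary, the Theorem follows.

\emph{Mass of the quasi-NG modes.}---
We now show that exact ground states satisfy \eqref{prepared}. Add to $H$ the
one-body field $\sum_xQ_x(S)$, whose strength per atom is of order $1/n$.
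Suppose that $W(w)=v(w)+w\cdot Sw$ has its minimum only at $\pm u_0$. Any $u_0$
can be selected in this way, by taking
$w\cdot Sw=K\{1-(u_0\cdot w)^2\}-(\nabla v(u_0)\cdot w)(u_0\cdot w)$ with large
$K$.

Take any ground state of the perturbed Hamiltonian in Fock space. By the trial
states above, its limiting energy per site is at most $W(u_0)$. In particular,
$\langle H\rangle/|\Lambda|$ is bounded. Evolve this state with $H$ and apply
the Lemma, which gives $\lim\langle H\rangle/|\Lambda|\ge\E v(w)$. For any $S'$,
the Lipschitz bound gives $\lim\av\langle Q_x(S')\rangle=\E[w\cdot S'w]+O(T)$ at
$\tau=0$. Thus $\E W(w)\le W(u_0)+O(T)$, and the law of $w$ concentrates at
$\pm u_0$ as $T\to0$. It follows that
$\av\langle Q_x(S')\rangle\to u_0\cdot S'u_0$ and
$\langle H\rangle/|\Lambda|\to v(u_0)$. This is \eqref{prepared} with $p=0$.
No phase coherence has been assumed.

Choose $u_0=e_1\cos\eta_0+e_2\sin\eta_0$ and switch the field off. The solution
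of \eqref{eom} stays on this circle. By the Theorem, the fraction of atoms in
$|0\rangle$ converges to $\cos^2\eta(\tau)$ on every bounded interval of $\tau$,
where
\begin{equation}
\ddot\eta=-|c_2|\,v'(\eta),\qquad\eta(0)=\eta_0,\quad\dot\eta(0)=0 .
\label{pendulum}
\end{equation}
The Gross-Pitaevskii equation predicts no motion for these data.

To evaluate the force, note that the numbers $g_j-|c_2|-2c_1$ with $j=0,1,2$ are
the roots of $y^3-3c_1^2y+2c_1^3\cos6\eta$. Implicit differentiation gives
\begin{equation}
v'(\eta)=12c_1^3\sin6\eta\;\varphi'[g_0,g_1,g_2],
\end{equation}
where the bracket is the second divided difference of $\varphi'$. It is positive
because $\varphi'''>0$. The minima are therefore those of Table~\ref{table}, in
agreement with Refs.~\cite{ssz,turner}. Linearizing \eqref{eom} at a minimum, we
obtain $\omega^2=2Jg_jk^2$ for the spin NG modes and
$\omega^2=m^2+2J|c_2|k^2$ for the quasi-NG modes, with
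\begin{equation}
m^2=|c_2|\,v''(\eta_*)=72\,|c_2|\,|c_1|^3\,\varphi'[k_1^2,k_1^2,k_2^2].
\label{mass}
\end{equation}
For $c_1\ne0$ the mass is thus strictly positive. In the original units it is
the frequency $m/\sqrt n$ of small oscillations in \eqref{pendulum}.

As a check, take $d=3$, atomic mass $M$, density $\rho$, and lattice spacing
$b_0$, so that $J=1/(2Mb_0^2)$ and $n=\rho b_0^3$. When the healing lengths are
much larger than $b_0$, we have
$\varphi'''(g)\sim(2J)^{-3/2}g^{-1/2}/\pi^2$, and
\begin{equation}
\frac{m^2}{n}\sim\frac{48M^{3/2}|c_2||c_1|^3}{\pi^2\rho}\,
\frac{k_1+2k_2}{(k_1+k_2)^2}.
\end{equation}
For $c_1>0$ this equals the leading term of the Beliaev result of
Ref.~\cite{pku}, including the prefactor. The large gap found there is therefore
fixed by the curvature of the zero-point energy, as in Refs.~\cite{sz,rau}.

\emph{Persistence of topological defects.}---
Finally, let $d\ge2$ and $c_1\ne0$. We show that, for every large $\ell$,
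Eq.~\eqref{eom} has a smooth static solution that carries vortices. The
construction combines the biaxial escape known from liquid crystals
\cite{lyuksyutov} with the method of local minimizers \cite{ks}.

Let $u$ depend only on $X=(X_1,X_2)$ and take values in the two-sphere
\[
u=e_1\cos\eta+(e_2\cos\psi+e_3\sin\psi)\sin\eta,\qquad0\le\eta\le\pi,
\]
where $e_3=i(|2\rangle-|{-2}\rangle)/\sqrt2$. A shift of $\psi$ is a spin
rotation about the $z$ axis by half that angle, so $v=v(\eta)$. This sphere is
the fixed set of the rotation by $\pi$, so $\nabla v$ is tangent to it. Take
$\eta_*=\pi/3$ for $c_1>0$ and $\eta_*=\pi/6$ for $c_1<0$. Put $v_*=v(\eta_*)$
and
\[
I[u]=\int(J|\partial u|^2+v-v_*)\,d^2X,\qquad
\Theta(\eta)=\int_{\eta_*}^\eta\sqrt{v-v_*}\,d\eta' .
\]
The function $\Theta$ is strictly increasing. Fix $\kappa>0$ smaller than every
nonzero value of $|\Theta|$ at the finitely many minima of $v(\eta)$. Using a
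bar for the spatial mean, we minimize $I$ over periodic $H^1$ maps with
\[
u(-X)=\operatorname{diag}(1,-1,-1)\,u(X),\qquad\overline{|\Theta|}\le\kappa .
\]

The inversion $X\to-X$ has four fixed points on the torus. As a trial map, take
$\psi=\arg[\sin(2\pi X_1/\ell)+i\sin(2\pi X_2/\ell)]$ and
$\eta=\eta_*\min(1,\text{distance to these points})$. It is admissible for large
$\ell$ and has $I=O(\ln\ell)$. The constraints are weakly closed, so a minimizer
exists. Replacing $u_1$ by $|u_1|$ increases neither $I$ nor $|\Theta|$, so we
may assume $u_1\ge0$.

The inequality constraint is inactive. Indeed, $2\sqrt J\int|\partial\Theta|\le I$,
and the Poincar\'e inequality gives
$\overline{|\Theta-\overline\Theta|}=O(\ell^{-1}\ln\ell)$. Since also
$\overline{v-v_*}\to0$, the number $\overline\Theta$ approaches the set of values
of $\Theta$ at the minima of $v$. Our choice of $\kappa$ leaves only zero, so
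$\overline{|\Theta|}\to0$ as $\ell\to\infty$.

The first variation of $I$ therefore vanishes on symmetric test functions, and
by symmetrization on all of them. Thus $f=0$ weakly. This equation has the form
$-\Delta u=(u\wedge\partial_\mu u)\partial_\mu u+\text{bounded term}$, with an
antisymmetric $L^2$ potential. In two dimensions, $H^1$ solutions of such systems
belong locally to $W^{2,r}$ for all $1<r<2$ \cite{st}. Elliptic bootstrapping
then shows that $u$ is smooth.

To identify the vortices, average over circles of radii between $\ell/16$ and
$\ell/8$ around a fixed point. The estimates above provide a circle on which
both the variation of $\Theta$ and the mean of $|\Theta|$ tend to zero. There
$\eta\to\eta_*$ uniformly, and $\psi(-X)=\psi(X)+\pi$ forces an odd winding
number of $\psi$. The spin frame thus turns by an odd multiple of $\pi$. This
loop cannot be contracted among the selected vacua, although it can in
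$\text{S}^4$. For $c_1>0$ it is the $\mathbb Z_2$ vortex of Ref.~\cite{uknu}.

Applying the Theorem to $(u,0)$, we find that every sequence of many-body states
prepared as in \eqref{prepared} keeps this vortex profile up to the time
$\sqrt n\,T$, for any $T$. The zero-point energy is indispensable here. If $v$
is constant, a static solution with $u_1\ge0$ obeys
$\Delta u_1=-|\partial u|^2u_1\le0$, so $u_1$ is constant. The symmetry gives
$u=e_1$ at the fixed points, and hence everywhere. We do not claim stability
against perturbations that break the symmetry, which may let the vortices
annihilate in pairs.

In conclusion, we have derived from the many-body dynamics a nonlinear equation
for the NG and quasi-NG modes of the nematic spin-2 gas, uniformly in the volume.
It justifies, in the limit considered, the use of the zero-point energy as a
local potential, and it yields both the quasi-NG mass and vortices supported by
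quantum fluctuations. The result concerns the lattice gas at large filling and
holds as long as the solution of \eqref{eom} is smooth. The mass is defined by
the real-time response, with $n\to\infty$ taken before the limit of small
amplitude. Rates of convergence, damping, and finite temperature are not treated
here.

\begin{thebibliography}{99}
\bibitem{weinberg} S. Weinberg, Phys. Rev. Lett. \textbf{29}, 1698 (1972).
\bibitem{georgi} H. Georgi and A. Pais, Phys. Rev. D \textbf{12}, 508 (1975).
\bibitem{ssz} J. L. Song, G. W. Semenoff, and F. Zhou, Phys. Rev. Lett.
\textbf{98}, 160408 (2007).
\bibitem{turner} A. M. Turner, R. Barnett, E. Demler, and A. Vishwanath,
Phys. Rev. Lett. \textbf{98}, 190404 (2007).
\bibitem{uknu} S. Uchino, M. Kobayashi, M. Nitta, and M. Ueda, Phys. Rev. Lett.
\textbf{105}, 230406 (2010); arXiv:1010.2864.
\bibitem{sz} J. L. Song and F. Zhou, arXiv:0707.1036.
\bibitem{pku} N. T. Phuc, Y. Kawaguchi, and M. Ueda, Phys. Rev. Lett.
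\textbf{113}, 230401 (2014); arXiv:1404.5685. See Eqs.~(45) and (48) of the
Supplemental Material, whose $x$ is our $|c_2|/3c_1$.
\bibitem{rau} J. G. Rau, P. A. McClarty, and R. Moessner, Phys. Rev. Lett.
\textbf{121}, 237201 (2018).
\bibitem{lin} X. Lin and T. Shi, arXiv:2505.07229; see also arXiv:2505.18253.
\bibitem{wt} J. Wachsmuth and S. Teufel, arXiv:0907.0351.
\bibitem{pps} S. Petrat, P. Pickl, and A. Soffer, arXiv:1711.01591.
\bibitem{fk} D. Ferretti and K. Koskinen, arXiv:2510.00839; see also
arXiv:2612.11427.
\bibitem{fhr} C. H. Fleming, B. L. Hu, and A. Roura, arXiv:1012.0681.
\bibitem{dafermos} C. M. Dafermos, Arch. Ration. Mech. Anal. \textbf{70}, 167
(1979).
\bibitem{bds} Y. Brenier, C. De Lellis, and L. Sz\'ekelyhidi, Jr., Commun. Math.
Phys. \textbf{305}, 351 (2011).
\bibitem{bornemann} F. Bornemann, \emph{Homogenization in Time of Singularly
Perturbed Mechanical Systems}, Lecture Notes in Mathematics Vol.~1687
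(Springer, Berlin, 1998).
\bibitem{lyuksyutov} I. F. Lyuksyutov, Sov. Phys. JETP \textbf{48}, 178 (1978).
\bibitem{ks} R. V. Kohn and P. Sternberg, Proc. R. Soc. Edinburgh A
\textbf{111}, 69 (1989).
\bibitem{st} B. Sharp and P. Topping, Trans. Am. Math. Soc. \textbf{365}, 2317
(2013); arXiv:1102.0713.
\end{thebibliography}
\end{document}
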